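\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\def\eps{\varepsilon}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}_{convex}}
\def\n{\mathbf{n}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title[Perimeter and the first Maxwell eigenvalue]{A sharp inequality involving perimeter and the first Maxwell eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the shape functional $F(\O)=P(\O)\lambda(\O)$ on bounded convex open sets of $\R^3$, where $P(\O)$ is the perimeter and $\lambda(\O)$ is the first Maxwell eigenvalue of the perfectly conducting cavity $\O$. We prove that $F(\O)>2\pi j_{0,1}^2$, that the constant is optimal, and that minimizing sequences collapse onto a flat disc. This settles a conjecture of Henrot, Mazari-Fouquer, Privat and Stantejsky.
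\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be the class of nonempty bounded convex open subsets of $\R^3$. To each $\O\in\A$ we associate its perimeter $P(\O)$ and its {\it first Maxwell eigenvalue}
$$\lambda(\O)=\min\Big\{\int_\O|\curl E|^2\ :\ \int_\O|E|^2=1,\ \dive E=0\text{ in }\O,\ E\times\n=0\text{ on }\partial\O\Big\},$$
where $\n$ is the outer normal. Under dilations $P(t\O)=t^2P(\O)$ and $\lambda(t\O)=t^{-2}\lambda(\O)$. Minimizing $\lambda$ at fixed perimeter therefore amounts to minimizing the {\it scaling free} functional
$$F(\O)=P(\O)\lambda(\O).$$

Let $j=j_{0,1}$ be the first positive zero of the Bessel function $J_0$, and let $D\subset\R^2$ be the unit disc. The field $J_0(j|y|)e_3$ is an admissible test field in the cylinder $D\times]0,\eps[$. Letting $\eps\to0$ we get
\begin{equation}\label{upper}
\inf\big\{F(\O)\ :\ \O\in\A\big\}\le2\pi j^2.
\end{equation}
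In the opposite direction the following is known:
\begin{itemize}
\item[-]without convexity the infimum of $F$ is zero, and under a volume constraint the infimum of $\lambda$ is zero even among convex sets \cite{klz};
\item[-]on convex sets $\lambda$ is at least the first positive Neumann eigenvalue \cite{pa}, and is comparable to the inverse square of the middle axis of the John ellipsoid \cite{sa};
\item[-]the infimum in \eqref{upper} is positive, its value among cylinders is $2\pi j^2$, and no minimizer can have a $C^3$ boundary with positive Gauss curvature \cite{hmps}.
\end{itemize}
Henrot, Mazari-Fouquer, Privat and Stantejsky conjectured in \cite[Conjecture 1.6]{hmps} that equality holds in \eqref{upper}, that there is no minimizer, and that every minimizing sequence collapses onto a planar set. We prove all three assertions in Theorem \ref{main}. In particular
$$P(\O)\lambda(\O)>2\pi j^2\qquad\text{for every }\O\in\A.$$

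We follow the scheme used by Briani, Buttazzo and Prinari \cite{bbp} for products of perimeter and torsional rigidity: the John ellipsoid controls how a convex minimizing sequence may degenerate, and the relevant constant is found by reducing the problem on thin domains to one dimension less.

{\it Thin} domains are treated in Section \ref{sthin}, where we obtain the sharp lower bound along every degenerating sequence. In \cite{hmps} this was done for a fixed thickness profile bounded away from zero.

It remains to exclude a minimizer with nonempty interior. In Section \ref{spoint} we prove a pointwise inequality for solutions of the Maxwell equations, and in Section \ref{ssmooth} we integrate it on {\it smooth} convex domains. Its coefficients depend on the radius at which the cylindrical mode has the same ratio of magnetic to electric field. This device is borrowed from the pseudo-radial functions used for scalar overdetermined problems, see \cite{abm}.

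General {\it convex} domains are treated in Section \ref{sconvex}. By a theorem of Lamboley and Prunier \cite{lp} a minimizer would be of class $C^{1,1}$. Its optimality condition, together with the Gauss--Bonnet formula and Section \ref{ssmooth}, then contradicts \eqref{upper}.

\section{Minimization along thin domains}\label{sthin}

Let $\O\in\A$. An $L^2$ field $V$ with curl and divergence in $L^2$, which is either normal or tangent to $\partial\O$, belongs to $H^1(\O)$ and satisfies the Gaffney inequality (see \cite[Theorem 2.17]{abdg})
\begin{equation}\label{gaff}
\int_\O|\nabla V|^2\le\int_\O|\curl V|^2+(\dive V)^2.
\end{equation}
By an {\it eigenpair} we mean a minimizer $E$ for $\lambda=\lambda(\O)$ together with $B=\lambda^{-1/2}\curl E$. Both fields are divergence free, analytic in $\O$, and of unit $L^2$ norm. Moreover $\curl B=\lambda^{1/2}E$ in $\O$ and $B\cdot\n=0$ on $\partial\O$.

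\begin{theo}\label{thin}
Let $\O_n\in\A$ have diameter $1$ and converge in the Hausdorff distance to a compact set $\omega$ with empty interior. If $F(\O_n)$ has a finite limit, then $\omega$ is two-dimensional and $\lim F(\O_n)\ge2\pi j^2$. Equality is possible only if $\omega$ is a disc.
\end{theo}

\begin{proof}
By John's theorem \cite{jo}, after rigid motions and passing to a subsequence, $\O_n$ contains the ellipsoid centered at $0$ with semiaxes $a_{1n}\ge a_{2n}\ge a_{3n}$ along the coordinate axes, and is contained in its triple. Let $(E,B)$ be an eigenpair of $\O_n$ and $\lambda_n=\lambda(\O_n)$.

The matrix $|E|^2I-E\otimes E$ annihilates $\n$ on the boundary, and its divergence is bounded by $3|E||\nabla E|$. Testing it with $x_ie_i$ and using \eqref{gaff} gives
\begin{equation}\label{comp}
\int_{\O_n}\big(|E|^2-E_i^2\big)\le9a_{in}\lambda_n^{1/2}.
\end{equation}
Adding the cases $i=2,3$ we get $1\le18a_{2n}\lambda_n^{1/2}$. Since $P(\O_n)\ge2\pi a_{1n}a_{2n}$ and $a_{1n}\ge1/6$, the sequence $a_{2n}$ stays away from zero and $\lambda_n$ is bounded. Hence $a_{3n}\to0$, the set $\omega\subset\R^2$ has area $|\omega|>0$, and $P(\O_n)\to2|\omega|$. Thus $\lambda_n$ has a limit $\lambda_\infty$. By \eqref{comp}, the $L^2$ norms of $E_1$ and $E_2$ tend to zero.

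Set $\rho_n(y)=\int E_3^2(y,z)\,dz$ for $y\in\R^2$, with $E=0$ outside $\O_n$. For $i=1,2$ the field $E_3(E_3e_i-E_ie_3)$ is tangent to $\partial\O_n$. Therefore, in the sense of distributions on $\R^2$,
$$\partial_i\rho_n=\int\Big[E_3\,\partial_iE_3+E_3(\partial_iE_3-\partial_3E_i)-E_i\,\partial_3E_3\Big]dz.$$
In particular $\rho_n$ is bounded in $W^{1,1}(\R^2)$, and a subsequence converges in $L^1$ to a probability density $\rho$ supported in $\omega$. The last term in the integral tends to zero in $L^1$. Estimating the other two by \eqref{gaff} and by the norm of $\curl E$, we obtain
$$\int\rho\dive Y\le2\lambda_\infty^{1/2}\Big(\int\rho|Y|^2\Big)^{1/2}\qquad\text{for every }Y\in C^1_c(\R^2;\R^2).$$
So $\nabla\rho=2\sqrt\rho\,G$ with $\int|G|^2\le\lambda_\infty$. It follows that $\sqrt\rho\in H^1(\R^2)$ and $\int|\nabla\sqrt\rho|^2\le\lambda_\infty$. The Faber--Krahn inequality gives $\lambda_\infty|\omega|\ge\pi j^2$, with equality only for discs.
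\end{proof}

\section{A pointwise inequality}\label{spoint}

We first introduce the coefficients. For $0<r<j$ set
$$s=\frac{J_1(r)}{J_0(r)},\quad p=\frac r{2s},\quad q=1-p,\quad v=\frac1{rs},\quad\nu=qv,\quad\alpha=1-2\nu,\quad N=\alpha+v,\quad\eps=\frac vN.$$
The Bessel equation gives
\begin{equation}\label{ode}
s'=s^2N,\qquad p'=-sp\alpha,\qquad rv'=-1-r^2v^2.
\end{equation}
As $r$ increases, $s$ increases from $0$ to $+\infty$ and $p$ decreases from $1$ to $0$. We use the polynomials
$$w=q\Big(1-\frac p2+p^2\Big),\qquad f=\frac{d(pw)}{dp}=1-3p+\frac92p^2-4p^3,\qquad u=2q-w,$$
and the functions
\begin{gather*}
\alpha_1=\alpha+2vw=1-\nu p(1-2p),\qquad a=\tfrac12r^2\alpha_1,\qquad m=2pw,\qquad\mu=-(1-\eps)f,\\
c=\frac1{J_0^2(r)}\int_r^jJ_0J_1u\,dr,\qquad d=2c-u,\qquad h=\tfrac1{10}\min\{\tfrac12,q\}.
\end{gather*}
We regard them as functions of $s$, and a dot denotes $s\,d/ds$. By \eqref{ode},
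\begin{equation}\label{dots}
\dot a=2p(2q+\mu),\qquad\dot m=2p\mu,\qquad\dot c=d/N,\qquad\dot h=\chi h,
\end{equation}
where $\chi=0$ for $p\le1/2$ and $\chi=p(1-\eps)/q$ for $p>1/2$. We often use the identities
$$1/N=1+\eps(1-2p),\qquad N\mu=-\alpha f,\qquad v\mu=-\eps\alpha f.$$
All decimals below are exact rational numbers.

\begin{lemm}\label{encl}
We have $\nu=\frac p4(1+\theta q)$ with $\frac13\le\theta\le\frac25$, and
$$p^2\le\eps\le p,\qquad\frac p{10}+\frac{p^2}2-\frac37p^3\le d\le\frac p6+\frac34p^2-\frac35p^3.$$
Moreover $\eps\le p(0.35+0.5p)$ when $p\le1/2$.
\end{lemm}

\begin{proof}
The ratios $t_k=rJ_{k+1}/J_k$ satisfy $t_k=r^2/(2k+2-t_{k+1})$ and tend to $0$ as $k\to\infty$. Since $r^2<6$, downward induction gives $0<t_3<1$. From $2q=t_1$ and $p/\nu=4-t_2$ we get the formula for $\nu$, with $\theta=2/(6-t_3)$. In particular $1/2\le\alpha\le1$.

The quantity $\eps=\nu/(q+(2p-1)\nu)$ increases with $\nu$. Inserting the extreme values of $\theta$, the three bounds on $\eps$ reduce respectively to
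$$q(4-5p+2p^2)\ge0,\qquad(7-2p)(1+2p)\le20,\qquad(1-2p)(51-56p+20p^2)\ge0.$$

Finally, with the variable $t=J_0(\varrho)/J_0(r)$ we have $2c=\int_0^1u(p(\varrho))\,2t\,dt$. Since $d\log p/d\log J_0=\alpha$, we have $pt\le p(\varrho)\le p\sqrt t$. The polynomial $u=1-\frac12p-\frac32p^2+p^3$ is decreasing, and integration gives the bounds on $d$.
\end{proof}

The lemma implies
$$2c\ge q,\qquad0\le d\le\min\{0.41p,\tfrac13\},\qquad0\le\chi\le2p,\qquad hv\le\tfrac1{40}.$$
It also gives $d\ge0.12$ for $p\ge1/2$ and $d\ge0.17$ for $p\ge3/4$.

The computation in Proposition \ref{point} will produce the quadratic forms
\begin{align*}
Q(k,\xi,y)&=k^2+\alpha_1\xi^2-\alpha(1+\eps f)k\xi-(u-\eps d)ky-(w+\mu)\xi y+\big(u+(2p-1)\eps d\big)y^2,\\
Q_0(V,T)&=\alpha V^2+2wVT+2cT^2,\\
Q_1(k,T)&=A_1k^2-C_1kT+G_1T^2,\\
\widetilde Q_1(k,T)&=\big(h(\tfrac54-\chi)-4h^2v^2\big)T^2+hv(\chi kT-k^2),\\
Q_2(R,\sigma)&=A_2R^2+C_2R\sigma+G_2\sigma^2,
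\end{align*}
where
\begin{align*}
A_1&=A_2+v(2q+\mu),&C_1&=2q+\mu+\tfrac12w-\eps d,&G_1&=\tfrac32c-d/N,\\
A_2&=\tfrac34\alpha+2vw,&C_2&=\alpha(q-f)+\tfrac32w,&G_2&=1-\alpha p^2-pw-\tfrac12c.
\end{align*}
Put $\ell=\alpha-w^2/(2c)$ if $p\le1/2$, and $\ell=0$ if $p>1/2$.

\begin{lemm}\label{forms}
For all real values of the arguments and every $\vartheta\in[0,1]$:
\begin{itemize}
\item[(a)]$Q_0\ge\ell V^2\ge0$;
\item[(b)]$Q+\vartheta hv\,y\big(2\xi-(2-\chi)k\big)\ge\ell(\xi-k)^2+\frac14\xi^2+h(\frac32+v)y^2$;
\item[(c)]$Q_1+\frac14\ell k^2\ge0$ and $Q_1+\widetilde Q_1\ge0$;
\item[(d)]$Q_2+\ell(\frac12R+q\sigma)^2\ge0$ and $Q_2+\frac9{40}R^2-\frac3{80}\sigma^2\ge0$.
\end{itemize}
\end{lemm}

\begin{proof}
For every $p$ we have $q-f\ge0$, $C_2\ge0$ and $A_2=\frac34+\nu(\frac12-p+2p^2)\ge\frac34$. From $\nu\ge p/4$ and the upper bound on $d$,
\begin{equation}\label{G2}
G_2\ge\tfrac34-\tfrac{11}{12}p+p^2\big(\tfrac{11}{16}-\tfrac{11}{10}p+p^2\big)\ge\tfrac34-\tfrac{11}{12}p+\tfrac38p^2>\tfrac15.
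\end{equation}
Also $w^2/(2c)\le w^2/q$, which is at most $q$ for $p\le1/2$ and at most $1/2$ for $p\ge1/2$. Since $\alpha\ge\max\{q,1/2\}$, (a) follows.

\medskip
{\it Case 1: $p\le1/2$.} Here $h=1/20$, $\chi=0$, $f\ge0$, $w\le q\le u\le1$, and Lemma \ref{encl} gives
\begin{gather*}
\nu\le0.15,\qquad p(\tfrac13+\tfrac p4)\le v\le0.3,\qquad\max\{0.98,1-\tfrac p{20}\}\le\alpha_1\le1,\\
0\le2c-w\le p(\tfrac76-\tfrac32p),\qquad\Lambda:=\alpha-2w+2c\le2p-\tfrac{43}{12}p^2+\tfrac{12}5p^3\le0.41.
\end{gather*}
Note that $\ell=\Lambda-(2c-w)^2/(2c)\le0.41$. We have
$$1-\tfrac74p-f=p(\tfrac12-p)(\tfrac52-4p)\ge\max\{0,d(1-4p)\},$$
and therefore
\begin{equation}\label{ef}
\max\big\{\eps f,\ \eps f+\eps d(1-4p)\big\}\le p(0.35+0.5p)(1-\tfrac74p)\le\min\{0.35p,0.09\}.
\end{equation}

(b) Replace $\ell$ by $0.41$ and move all terms to the left. By \eqref{ef}, $0.7\le\alpha(1+\eps f)\le1$. So the terms without $y$ are at least
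$$0.59k^2+0.32\xi^2-0.18|k\xi|\ge0.47k^2+0.25\xi^2.$$
The coefficient of $ky$ has modulus at most $u+0.03$. That of $\xi y$ has modulus at most $0.47$, because $w+\mu=w-f+\eps f$ and $0\le w-f\le3/8$. That of $y^2$ is at least $u-0.1$. It thus suffices that $(u+0.03)^2/1.88+0.47^2\le u-0.1$. This holds at $u=1/2$ and at $u=1$, hence in between.

(c) Direct computation gives
\begin{align*}
R_0:=A_1-C_1+G_1+\tfrac14\Lambda&=(1-2w+f)+2v(w-f)+2p\eps(vf+d),\\
C_1-2G_1&=\tfrac12p+p^3+\tfrac12(2c-w)+\eps f+\eps d(1-4p),\\
G_1&=\tfrac34u-d\big(\tfrac14+\eps(1-2p)\big).
\end{align*}
Here $1-2w+f=\frac32p^2-2p^3$ and $w-f=\frac32p-3p^2+3p^3$. Hence
\begin{gather*}
R_0\ge p^2(2.5-3.25p+0.5p^2+1.5p^3)\ge1.18p^2,\\
0\le C_1-2G_1\le p(1.44-0.8p),\qquad G_1\ge0.75-0.9p\ge0.3.
\end{gather*}
By convexity $(1.44-0.8p)^2/(3-3.6p)\le0.7+0.42p$. Write $Q_1=S_0k^2+G_1(T-\varrho k)^2$, where
$$\varrho=\frac{C_1}{2G_1}\ge1,\qquad S_0=R_0-\frac\Lambda4-\frac{(C_1-2G_1)^2}{4G_1}.$$
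Since $(2c-w)^2/(8c)\le0.35p^2q$, we get $S_0+\ell/4\ge p^2(1.18-0.35q-0.7-0.42p)\ge0$. This is the first inequality. For the second one,
$$S_0\ge-\tfrac12p+p^2(2.69-4.27p+0.5p^2+1.5p^3)\ge-0.035,$$
while $\widetilde Q_1\ge0.06T^2-0.015k^2$ and $0.3(T-\varrho k)^2+0.06T^2\ge0.05k^2$.

(d) The first form in (d) is the minimum over $T$ of $Q_2+Q_0(-\frac12R-q\sigma,T)$. By homogeneity we may take $\sigma=1$. With $R=x-1$ and $T=y+\frac12$ this sum becomes
$$g_0-g_1x+g_2y+\alpha_1x^2-wxy+2cy^2,$$
where $g_2=2c-w+2pw$ and
\begin{align*}
g_0&=\tfrac32p^2-2p^3+\nu p(5-7p+8p^2)\ge p^2(3.16-4.75p+2.9p^2),\\
g_1&=\tfrac12p+3p^2q+2\nu(1-\tfrac52p^2+4p^3).
\end{align*}
The last bracket lies between $1-0.4p$ and $1-p^2/2$, so $p(\frac76+p)\le g_1\le1.8p$. Using $w\le q$ and the bounds on $c$ we find
$$\frac{g_1^2}{4\alpha_1}\le0.83p^2,\qquad0\le g_2-\frac{wg_1}{2\alpha_1}\le p(2.6-3.2p),\qquad8c-\frac{w^2}{\alpha_1}\ge3-1.6p.$$
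Moreover $(2.6-3.2p)^2\le(3-1.6p)(2.26-4.2p+1.3p^2)$. Minimizing first in $x$ and then in $y$, we obtain the lower bound $p^2(0.07-0.55p+1.6p^2)\ge0$.

For the second form, $C_2\le q-f+\frac32w\le1.55-0.8p$. Then \eqref{G2} gives
$$4(A_2+\tfrac9{40})(G_2-\tfrac3{80})-C_2^2\ge0.376-1.095p+0.82p^2>0.$$

\medskip
{\it Case 2: $p=\frac12+t$ with $0<t<\frac12$.} Now $\ell=0$, $hv=\nu/10$, $\nu\ge\frac7{48}+\frac t5$, $\alpha\le0.71-0.4t$, and
$$w=\tfrac12-\tfrac34t-t^3,\qquad u=\tfrac12-\tfrac54t+t^3,\qquad f=\tfrac18-\tfrac32t-\tfrac32t^2-4t^3.$$
Checking the extreme values $\eps=p^2$ and $\eps=p$ gives
\begin{equation}\label{ef2}
\eps f\le\eps(\tfrac18-\tfrac32t)\le\tfrac1{16}-\tfrac58t.
\end{equation}

(b) Move all terms to the left. By \eqref{ef2}, $|\alpha(1+\eps f)|\le0.76-0.7t$. Since $\alpha_1\ge1+p^2t/2$, the terms without $y$ are at least $\frac12k^2+(0.46+0.65t)\xi^2$. Next, $0\le w+\mu\le1/2$. This is clear if $f\ge0$, and otherwise
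$$0\le w+\mu\le w-(1-p^2)f=\tfrac{13}{32}+\tfrac12t-\tfrac14t^2-t^3-\tfrac{11}2t^4-4t^5\le\tfrac12.$$
So the coefficient of $\xi y$ has modulus at most $1/2$. Also $h(\frac32+v)\le0.1-0.15t$. With $\zeta=\vartheta hv(2-\chi)\in[0,0.05]$, it suffices to prove
$$u+2t\eps d-\tfrac12(u-\eps d+\zeta)^2-0.1+0.15t\ge\frac1{16(0.46+0.65t)}.$$
The left side is increasing in $\eps d\in[0,1/3]$.

If $t\le1/4$ we replace $\eps d$ by its lower bound $0.03$. The left side is then at least $0.4-1.1t-\frac12(0.52-1.25t)^2$. This concave function exceeds the convex right side at $t=0$ and at $t=1/4$.

If $t\ge1/4$ we replace $\eps d$ by $t/3\le0.17p^2$. Then $|u-t/3+\zeta|\le0.17$, so the left side is at least $0.385-1.1t+\frac23t^2+t^3\ge0.11$. The right side is less than $0.101$.

(c) We estimate the coefficients of $Q_1$ and of $Q_1+\widetilde Q_1$ together. By \eqref{ef2},
$$A_1-hv=\tfrac34+\nu(2.4+2pt)-\alpha\eps f\ge1.05+0.9t.$$
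Since $d\ge0.12$ and $\eps\ge p^2$,
$$-\tfrac13\le C_1\le1.13-\tfrac{19}8t+(1-p^2)(\tfrac18-f)\le1.13-\tfrac54t-\tfrac38t^2=:\bar C.$$
As $0\le hv\chi\le0.05$ and $\bar C\ge0.41$, both $|C_1|$ and $|C_1-hv\chi|$ are at most $\bar C$. Next,
$$G_1\ge\tfrac34u+d(2tp^2-\tfrac14)\ge0.32-0.96t+0.96t^2.$$
Indeed, at the extreme values $d=0.12$ and $d=0.41p$ the difference of the last two expressions is
$$0.025+0.0825t-0.72t^2+0.99t^3\quad\text{and}\quad0.00375+0.0225t-0.345t^2+1.98t^3+0.82t^4,$$
and both are positive on $[0,1/2]$. The coefficient of $T^2$ in $\widetilde Q_1$ is at least $\frac q{10}(2q-\frac34)-\frac1{400}\ge-0.01$. Both inequalities now follow from
$$4(1.05+0.9t)(0.31-0.96t+0.96t^2)-\bar C^2\ge0.025-0.1t-0.14t^2+2.4t^3>0.$$

(d) From $\nu\ge p/4$ we get $A_2\ge13/16$ and
$$C_2\le\tfrac{33}{32}-\tfrac{15}{16}t+\tfrac78t^2+\tfrac34t^3-2t^4\le\tfrac{33}{32}-\tfrac9{16}t.$$
By \eqref{G2}, $\frac{13}4G_2-C_2^2\ge0.18-0.61t+0.9t^2>0$, so $Q_2\ge0$. The second inequality follows because $4(\frac{13}{16}+\frac9{40})(G_2-\frac3{80})\ge\frac{13}4G_2$ when $G_2>1/5$.
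\end{proof}

Let now $E,B$ be smooth fields on an open set, with
\begin{equation}\label{maxw}
\curl E=B,\qquad\curl B=E.
\end{equation}
Where neither vanishes, put $e=E/|E|$, $b=B/|B|$, $\sigma=e\cdot b$, and evaluate all coefficients at $s=|B|/|E|$. Define
$$W=\sum_{l=1}^3(B\times e)_l\,\nabla B_l\times e,\qquad Z=a\,(B\cdot\nabla)B+(c+h\sigma^2)(E\cdot\nabla)E-mW.$$

\begin{prop}\label{point}
We have $\dive Z+|B|^2\ge0$ almost everywhere on $\{E\ne0,\ B\ne0\}$.
\end{prop}

\begin{proof}
The corner of $h$ is harmless, since $\nabla s=0$ almost everywhere on $\{p=1/2\}$. Fix a point. Multiplying both fields by a constant, we may assume that $|B|=1$ there. Rotate the axes so that $e=e_3$ and $b=(0,\tau,\sigma)$, with $\tau^2+\sigma^2=1$. By \eqref{maxw}, the trace free matrices $L_{il}=r\,\partial_iB_l$ and $M_{il}=\partial_iE_l$ can be written as
$$L=\begin{pmatrix}z&U-1+2p&S\\U-1&L_{22}&L_{23}\\S&L_{23}&L_{33}\end{pmatrix},\qquad
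M=\begin{pmatrix}T_1-\frac T2&T_2+\frac\sigma2&y_1-\tau\\T_2-\frac\sigma2&-T_1-\frac T2&y_2\\y_1&y_2&T\end{pmatrix}.$$
Define $k_1,k_2,k$ by $L^Tb=(k_1-\tau,k_2,k)$, and set
\begin{gather*}
X_1=-\tau U,\qquad X_2=\tau z,\qquad\xi_i=k_i+X_i,\qquad R=\tau S,\\
V_1=\tfrac12k+\sigma z,\qquad V_2=\sigma(U-q)-\tfrac12R.
\end{gather*}
Then $\xi_1=\sigma S$, $\tau L_{23}-\sigma L_{22}=k+\sigma z$ and $L_{22}=\tau k_2-\sigma(k+\sigma z)$. Let $\Pi=L_{12}L_{21}-L_{11}L_{22}$. With sums over $i=1,2$, we find
\begin{align*}
\Pi&=\textstyle\sum(V_i^2-k_iX_i)-\frac14(k^2+R^2)+q\sigma R-2q\tau k_1+\tau^2q^2-p^2,\\
\tfrac12\tr L^2&=\Pi+\xi_1^2+\xi_2^2+k^2+R^2,\\
\tfrac12\tr M^2&=\textstyle\sum(T_i^2+y_i^2)+\frac34T^2-\tau y_1-\frac14\sigma^2,\\
g:=\nabla(1/s)&=Me-vLb=(y_1-vk_1-\tau N,\ y_2-vk_2,\ T-vk),\\
L^Tb-rW&=(\xi_1,\xi_2,k).
\end{align*}
With $Y=B\times E/|E|^2$ we have $\dive W=\sum_lE\cdot(\nabla Y_l\times\nabla B_l)-Y\cdot(B\cdot\nabla)B$. Denoting rows by $L_i$ and $M_i$, this gives
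\begin{align*}
2p\dive W&=2v\Pi+b\cdot(M_1\times L_2-M_2\times L_1)-2\tau(M_{13}L_{21}-M_{23}L_{11})-\tau(k_1-\tau)\\
&=2v\Pi+\textstyle\sum(y_iX_i-2T_iV_i)+\tau y_1+\frac12kT-\frac32\sigma R+p\sigma^2.
\end{align*}
Put $\mathcal R=\dive(h\sigma^2(E\cdot\nabla)E)$. By \eqref{dots},
$$\dive Z=\tfrac12\alpha_1\tr L^2+c\tr M^2-2pw\dive W-g\cdot\Big[2qL^Tb+\mu(\xi_1,\xi_2,k)+\frac dN(y_1,y_2,T)\Big]+\mathcal R.$$
We insert the previous formulas. The coefficients of $\tau k_1$ and $\tau y_1$ are $2q(N-v-\alpha)=0$ and $2q-w-2c+d=0$. Using also $\tau\xi_1=\sigma R$ and $1+\alpha(q^2-p^2)=2qN$, we arrive at
\begin{equation}\label{split}
\dive Z+1=\sum\big[Q(k_i,\xi_i,y_i)+Q_0(V_i,T_i)\big]+Q_1(k,T)+Q_2(R,\sigma)+\mathcal R.
\end{equation}

It remains to estimate $\mathcal R$. Since $|E|\nabla\sigma=\tau Me_2+vL(e-\sigma b)$,
\begin{align*}
\mathcal R/h={}&\sigma^2\textstyle\sum\big[(2-\chi)y_i^2+vy_i(2\xi_i-(2-\chi)k_i)+2T_i^2\big]+2\sigma\tau(y_1T_2-y_2T_1)\\
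&+\sigma^2\big[(\tfrac32-\chi)T^2+\chi vkT-\tfrac12\sigma^2\big]+\sigma\tau\big[y_2(T+2vk)-2v\xi_2T+y_1(2vR+\eta\sigma)\big],
\end{align*}
where $\eta=-1+2v(1-2p)+N\chi$. We have $|\eta|\le1$. This is clear for $p\le1/2$, while for $p>1/2$ Lemma \ref{encl} gives $\eta=-1+\frac32p+\frac\theta2p(1-3p)$. We bound the mixed terms by
\begin{gather*}
2|\sigma y_lT_i|\le2\sigma^2T_i^2+\tfrac12y_l^2,\qquad|\sigma y_2T|\le y_2^2+\tfrac14\sigma^2T^2,\qquad\sigma^2|y_1|\le y_1^2+\tfrac14\sigma^4,\\
2|\sigma y_2k|\le y_2^2+\sigma^2k^2,\qquad2|\sigma y_1R|\le y_1^2+\sigma^2R^2,\qquad2hv|\sigma\xi_2T|\le\tfrac14\xi_2^2+4h^2v^2\sigma^2T^2.
\end{gather*}
As $h\le1/20$ and $hv\le1/40$, this yields
$$\mathcal R\ge\sum\Big[\sigma^2hv\,y_i\big(2\xi_i-(2-\chi)k_i\big)-h(\tfrac32+v)y_i^2\Big]-\tfrac14\xi_2^2+\sigma^2\Big[\widetilde Q_1-\tfrac1{40}R^2-\tfrac3{80}\sigma^2\Big].$$
By \eqref{split} and Lemma \ref{forms}(a),(b),
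$$\dive Z+1\ge\ell\sum(X_i^2+V_i^2)+\tfrac14\xi_1^2+Q_1+Q_2+\sigma^2\Big[\widetilde Q_1-\tfrac1{40}R^2-\tfrac3{80}\sigma^2\Big].$$
Now $\xi_1^2\ge\sigma^2R^2$, and
$$\tfrac12\tau k=\tau V_1-\sigma X_2,\qquad\tau(\tfrac12R+q\sigma)=-\tau V_2-\sigma X_1.$$
By the Cauchy--Schwarz inequality, $\dive Z+1$ is therefore at least
$$\tau^2\Big[Q_1+\tfrac14\ell k^2+Q_2+\ell(\tfrac12R+q\sigma)^2\Big]+\sigma^2\Big[Q_1+\widetilde Q_1+Q_2+\tfrac9{40}R^2-\tfrac3{80}\sigma^2\Big].$$
This is nonnegative by Lemma \ref{forms}(c),(d).
\end{proof}

\section{An inequality in the class of smooth convex domains}\label{ssmooth}

Here $\O\in\A$ is of class $C^{1,1}$. The second fundamental form $I\!I$, the principal curvatures $0\le\kappa_1\le\kappa_2$ and $H=\kappa_1+\kappa_2$ are then bounded and defined almost everywhere on $\partial\O$. For $U,V\in H^1(\O;\R^3)$, polarizing the identities of \cite[Lemma 2.11]{abdg} (see also \cite[Section 3.1.1]{gr}) gives
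\begin{equation}\label{reilly}
\int_\O\Big(\dive U\dive V-\sum_{i,l}\partial_iU_l\,\partial_lV_i\Big)=
\begin{cases}\int_{\partial\O}I\!I(U,V)&\text{if $U,V$ are tangent to }\partial\O,\\
\int_{\partial\O}H\,U\cdot V&\text{if $U,V$ are normal to }\partial\O.\end{cases}
\end{equation}

\begin{theo}\label{bdry}
Let $(E,B)$ be an eigenpair, and let $\Gamma$ be the part of $\partial\O$ where $\kappa_1>0$ and $|B|>|E|$. Then
$$\int_\Gamma\frac{\kappa_1\kappa_2}H\big(|B|^2-|E|^2\big)<\frac{2\lambda(\O)}{j^2}.$$
\end{theo}

\begin{proof}
By scaling we assume $\lambda(\O)=1$, so that \eqref{maxw} holds. Consider the fields
$$aB,\qquad(c+h\sigma^2)E,\qquad Y_l=m(B\times e)_l\,e\quad(l=1,2,3).$$
The functions $\dot a,\dot c,\dot h,\dot m,m$ are $O(pq)$, and $h=O(q)$, with $p=O(1/s)$ and $q=O(s^2)$. Hence these fields extend to Lipschitz functions of $(E,B)\in\R^6$, and so belong to $H^1(\O)$. At $E=0$ the value of $a$ is $j^2/2$. On $\partial\O$ the first field is tangent, the others are normal, and $E\cdot B=0$.

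By analyticity $E$ and $B$ vanish only on a null set. Almost everywhere,
$$\dive Z=\sum_{i,l}\Big[\partial_i(aB_l)\,\partial_lB_i+\partial_i\big((c+h\sigma^2)E_l\big)\,\partial_lE_i\Big]+\sum_l\curl Y_l\cdot\nabla B_l.$$
The last sum has integral zero, because $Y_l\times\n=0$. So \eqref{reilly} and Proposition \ref{point} give
\begin{equation}\label{flux}
\int_{\partial\O}\big(a\kappa_1|B|^2+cH|E|^2\big)\le\int_\O|B|^2=1.
\end{equation}

The integrand in \eqref{flux} is nonnegative. It remains to show that on $\Gamma$ it is strictly larger than $\frac12j^2(|B|^2-|E|^2)\kappa_1\kappa_2/H$. Where $E=0$ this follows from $\kappa_2<H$. Elsewhere $1<s<\infty$, and by the Cauchy--Schwarz inequality
$$H\big((as^2+c)\kappa_1+c\kappa_2\big)\ge\big(\sqrt{as^2+c}+\sqrt c\,\big)^2\kappa_1\kappa_2.$$
After multiplication by $2v^2$, what we need is
\begin{equation}\label{last}
\big(\sqrt{\alpha_1+2cv^2}+v\sqrt{2c}\,\big)^2>(j/r)^2(1-r^2v^2).
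\end{equation}
Since $\alpha_1\ge u$ and $2c\ge\max\{u,q\}$, the left side is at least
$$\alpha_1+2vu+2qv^2=1+2v+(2-r^2)v^2-r^2v^3.$$
By \eqref{ode}, $rv'\le-1$, and $v\to0$ as $r\to j$. Hence $j/r\le\exp(v)$, and the right side is at most
$$\exp(2v)(1-r^2v^2)=1+2v+(2-r^2)v^2+\sum_{k\ge3}\frac{2^{k-2}}{k!}\big(4-k(k-1)r^2\big)v^k.$$
Now $r=2ps>2p$ and $r^2=2pq/\nu>5q$, which together give $r^2>4/3$. The last sum is then less than $(\frac43-2r^2)v^3<-r^2v^3$, and \eqref{last} follows.
\end{proof}

\section{Minimization in the class of convex domains}\label{sconvex}

We begin with the dependence of $\lambda$ on the domain. Part (i) below is a one-sided form of the Hadamard formula, see \cite{lz}. It does not require the eigenvalue to be simple.

\begin{lemm}\label{var}
Let $\O\in\A$ and let $(E,B)$ be an eigenpair.
\begin{itemize}
\item[(i)]There is an absolute constant $C$ such that, if $X$ is Lipschitz, $\|DX\|_\infty\le1/2$ and $(I+X)(\O)\in\A$, then
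$$\lambda\big((I+X)(\O)\big)\le\lambda(\O)\Big[1-\int_{\partial\O}\big(|B|^2-|E|^2\big)X\cdot\n+C\|DX\|_\infty^2\Big].$$
\item[(ii)]If $\O_n\in\A$ converge to $\O$ in the Hausdorff distance, then $\lambda(\O)\le\liminf\lambda(\O_n)$.
\item[(iii)]There is $C_\O$ such that $\lambda(\O')\le\lambda(\O)+C_\O|\O\setminus\O'|$ for every convex open $\O'\subset\O$ with $|\O\setminus\O'|$ small enough.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\Phi$ be an orientation preserving bi-Lipschitz map of $\O$ onto $\O'\in\A$. Set
$$U=(D\Phi^{-T}E)\circ\Phi^{-1},\qquad V=(D\Phi\,E/\det D\Phi)\circ\Phi^{-1}.$$
Then $U$ has zero tangential trace, $V$ is divergence free, and $\int_{\O'}U\cdot V=1$. Subtracting from $U$ the gradient of a function in $H^1_0(\O')$, we can make it divergence free without changing this integral. Hence $\lambda(\O')\le\|\curl U\|_2^2\|V\|_2^2$, that is
\begin{equation}\label{transp}
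\lambda(\O')\le\lambda(\O)\int_\O\frac{|D\Phi\,B|^2}{\det D\Phi}\int_\O\frac{|D\Phi\,E|^2}{\det D\Phi}.
\end{equation}
For $\Phi=I+X$ the product of the integrals is $1-\int_\O\mathbb T:DX+O(\|DX\|_\infty^2)$, where
$$\mathbb T=(|E|^2+|B|^2)I-2E\otimes E-2B\otimes B.$$
This tensor belongs to $W^{1,1}(\O)$, is divergence free, and satisfies $\mathbb T\n=(|B|^2-|E|^2)\n$ on $\partial\O$. This proves (i).

In (ii) and (iii) we may assume that all sets lie between two fixed balls centered at $0$. Radial maps between such sets are uniformly bi-Lipschitz. So their Sobolev constants are uniformly bounded, and by \eqref{transp} so are their eigenvalues.

Their eigenpairs are also uniformly bounded in $L^\infty$. Indeed, let $V$ be $E$ or $B$, and let $g=\min\{|V|,M\}^\beta$ with $M>0$, $\beta\ge1$. By \eqref{gaff} and the equation tested with $g^2V$,
$$\int|\nabla(g|V|)|^2\le\lambda\int g^2|V|^2+\int|V|^2|\nabla g|^2.$$
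Since $|V||\nabla g|\le\frac\beta{\beta+1}|\nabla(g|V|)|$, the left side is at most $(\beta+1)\lambda\int g^2|V|^2$. Moser iteration gives the bound.

The radial maps from $\O_n$ onto $\O$ have differentials converging to $I$ almost everywhere. Hence (ii) follows from \eqref{transp} and the $L^\infty$ bound.

For (iii), let $\gamma_0\le\gamma_1$ be the gauges of $\O$ and $\O'$. Put $\gamma_t=(1-t)\gamma_0+t\gamma_1$ and $\O_t=\{\gamma_t<1\}$. The radial map from $\O_t$ onto $\O_{t+\delta}$ is $I+X$ with $X=-\delta x(\gamma_1-\gamma_0)/\gamma_{t+\delta}$. We have $\|DX\|_\infty\le C\delta$ and $\int_{\partial\O_t}|X|\le C\delta|\O\setminus\O'|$. By (i),
$$\lambda(\O_{t+\delta})\le\lambda(\O_t)+C\delta|\O\setminus\O'|+C\delta^2.$$
We sum over a partition of $[0,1]$ and let $\delta\to0$.
\end{proof}

We need the following regularity theorem of Lamboley and Prunier \cite{lp}.

\begin{theo}\label{reg}
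Let $\O\in\A$. Suppose there are $C,\delta>0$ such that $P(\O)\le P(\O')+C|\O\setminus\O'|$ for every $\O'\in\A$ with $\O'\subset\O$ and $|\O\setminus\O'|\le\delta$. Then $\O$ is of class $C^{1,1}$.
\end{theo}

\begin{prop}\label{nomin}
The functional $F$ has no minimizer in $\A$.
\end{prop}

\begin{proof}
Suppose that $\O$ is a minimizer, and let $(E,B)$ be an eigenpair. Since $P(\O)\le P(\O')\lambda(\O')/\lambda(\O)$, Lemma \ref{var}(iii) and Theorem \ref{reg} show that $\O$ is of class $C^{1,1}$. We claim that
\begin{equation}\label{euler}
|B|^2-|E|^2\ge\frac H{P(\O)}\qquad\text{almost everywhere on }\{\kappa_1>0\}.
\end{equation}

Write $\O$ locally as $\{x_3>\varphi(y)\}$, with $\varphi$ convex. Let $y_0$ be a point where $\varphi$ is twice differentiable with positive definite Hessian, and which is a Lebesgue point of both sides of \eqref{euler}. Let $\varphi_0$ be the affine function tangent to $\varphi$ at $y_0$, and put $\psi=(\varphi_0+\delta-\varphi)^+$. For small $\delta$ the support of $\psi$ lies between two discs centered at $y_0$ with radii comparable to $\sqrt\delta$.

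For $0<t<1$ the function $\varphi+t\psi=(1-t)\varphi+t\max\{\varphi,\varphi_0+\delta\}$ is convex, so it defines a convex competitor. Its perimeter is $P(\O)-t\int H\psi\,dy+O(t^2)$. By Lemma \ref{var}(i), its eigenvalue is at most
$$\lambda(\O)\Big[1+t\int\big(|B|^2-|E|^2\big)\psi\,dy+O(t^2)\Big].$$
Minimality gives $\int\big(|B|^2-|E|^2-H/P(\O)\big)\psi\,dy\ge0$. Dividing by $\int\psi\,dy$ and letting $\delta\to0$ proves \eqref{euler}.

By \eqref{euler}, the set $\Gamma$ of Theorem \ref{bdry} coincides with $\{\kappa_1>0\}$ up to a null set. The Gauss map is Lipschitz, so $\int_{\partial\O}\kappa_1\kappa_2=4\pi$. Therefore
$$\frac{4\pi}{P(\O)}\le\int_\Gamma\frac{\kappa_1\kappa_2}H\big(|B|^2-|E|^2\big)<\frac{2\lambda(\O)}{j^2}.$$
Thus $F(\O)>2\pi j^2$, which contradicts \eqref{upper}.
\end{proof}

The conjecture of \cite{hmps} now follows.

\begin{theo}\label{main}
We have
$$\inf\big\{P(\O)\lambda(\O)\ :\ \O\in\A\big\}=2\pi j_{0,1}^2,$$
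and the infimum is not attained. Every minimizing sequence, rescaled to unit diameter, converges up to rigid motions to a flat disc in the Hausdorff distance.
\end{theo}

\begin{proof}
Let $\O_n$ be a minimizing sequence of sets of diameter $1$ containing the origin. By the Blaschke selection theorem, every subsequence has a further subsequence converging to a compact convex set $\omega$. If $\omega$ had interior points, its interior would minimize $F$, by Lemma \ref{var}(ii) and the continuity of the perimeter. This is excluded by Proposition \ref{nomin}.

Hence Theorem \ref{thin} applies. Together with \eqref{upper}, it shows that the infimum is $2\pi j^2$ and that $\omega$ is a disc. The infimum is not attained, again by Proposition \ref{nomin}.
\end{proof}

\end{document}
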